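\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Concentration on spheres]{A short proof of concentration on spheres for H\'enon type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B06; 35B07; 35B40; 35J61}
\keywords{H\'enon equation; Concentration on spheres; Polarization}

\begin{abstract}
Moreira dos Santos and Pacella showed that least energy doubly symmetric solutions of H\'enon type equations in the unit ball of $\R^{2m}$ blow up along an $(m-1)$-sphere as the exponent of the weight grows. We give a short proof, in which one barrier and one mean value inequality control both the height of the maximum and its distance to the boundary. The same proof gives their result on two antipodal points. The rescaled distance to the boundary stays between two positive constants; its convergence is obtained along subsequences.
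\end{abstract}
\maketitle

\section{Introduction}

Let $B_N$ be the open unit ball of $\R^N$ and let $p>2$. This note concerns the problem
\begin{equation}\label{P}
-\Delta u=g(x)|u|^{p-2}u \quad\text{in } B_N,\qquad u=0\quad\text{on }\partial B_N,
\end{equation}
for three weights depending on a parameter $\alpha>0$. The first two are
\[
g(x)=|x|^\alpha\quad\text{and}\quad g(x)=|y_2|^\alpha,\qquad x=(y_1,y_2)\in\R^m\times\R^m,\quad N=2m.
\]
The third is $g(x)=|x_N|^\alpha$, in any dimension $N\ge3$.

The weight $|x|^\alpha$ comes from H\'enon's model of stellar clusters \cite{H}. Ni \cite{Ni} found that it allows radial solutions beyond the Sobolev exponent. For subcritical $p$ and large $\alpha$ the least energy solutions are not radial \cite{SSW}, although they are foliated Schwarz symmetric \cite{Pa,SW}. Their concentration at a boundary point was studied by Byeon and Wang \cite{BW} and by Cao, Peng and Yan \cite{CPY}, through a limit problem in a half-space. Nonradial solutions with partial symmetry were obtained in \cite{BS}. Building on these works, Moreira dos Santos and Pacella \cite{MP} discovered concentration on spheres. Our aim is to derive their theorems from the Sobolev inequality, the maximum principle and standard elliptic regularity.

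A function on $B_{2m}$ is \emph{doubly symmetric} if it depends only on $|y_1|$ and $|y_2|$. A function of $z=(z',z_n)\in\R^{n-1}\times\R$ is \emph{axially symmetric} if it depends only on $|z'|$ and $z_n$. A \emph{least energy solution} in a symmetry class is a nontrivial critical point of
\[
I(u)=\frac12\int|\nabla u|^2-\frac1p\int g|u|^p
\]
on the corresponding subspace of $H^1_0(B_N)$, with the least value of $I$ among all such points. We begin with the H\'enon equation.

\begin{theorem}\label{T1}
Let $m\ge2$, $N=2m$, $2<p<\frac{2(m+1)}{m-1}$ and $g=|x|^\alpha$. There are $\alpha_0>4$ and $C>1$, depending only on $p$ and $m$, with the following property. If $\alpha>\alpha_0$ and $u_\alpha$ is any least energy doubly symmetric solution of \eqref{P}, then $u_\alpha$ is not radial. After a change of sign and an exchange of $y_1$ and $y_2$ if necessary, $u_\alpha$ is positive and attains its maximum on $\{|y_1|=r_\alpha,\ y_2=0\}$ for some $r_\alpha\in(0,1)$, and
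\begin{equation}\label{main}
C^{-1}\le\alpha^{-2/(p-2)}\max u_\alpha\le C,\qquad C^{-1}\le\alpha(1-r_\alpha)\le C.
\end{equation}
In particular $r_\alpha\to1$, and every sequence $\alpha\to\infty$ has a subsequence along which $\alpha(1-r_\alpha)$ tends to a positive number $\ell$.
\end{theorem}

For the second weight no exchange of variables is needed.

\begin{theorem}\label{T2}
Let $m,N,p$ be as above and $g=|y_2|^\alpha$. Then the conclusions of Theorem \ref{T1} hold, with the maximum attained on $\{y_1=0,\ |y_2|=r_\alpha\}$.
\end{theorem}

In both theorems $p$ may be supercritical in dimension $2m$. For the third weight the sphere is replaced by a pair of points.

\begin{theorem}\label{T3}
Let $N\ge3$, $2<p<\frac{2N}{N-2}$ and $g=|x_N|^\alpha$. Let $u_\alpha$ be any least energy solution of \eqref{P} in the class of axially symmetric functions that are even in $x_N$. Up to sign, $u_\alpha$ is positive and attains its maximum at $\pm r_\alpha e_N$ for some $r_\alpha\in[0,1)$. For large $\alpha$, \eqref{main} and its consequences hold, with $C=C(p,N)$.
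\end{theorem}

\begin{remark}\label{R}
These are Theorems 1.1--1.3 of \cite{MP}, with one difference. There the limit $\alpha(1-r_\alpha)\to\ell$ is printed without mention of subsequences. Read literally, this says that $\ell$ does not depend on the subsequence, and \emph{that independence is not proved here}.

The argument written in \cite{MP} does not give it either. Proposition 4.6 there takes a weak limit of a bounded family, which requires a subsequence. Proposition 4.7 then defines $\ell$ by the maximum point of that limit, whose uniqueness is not shown. For the H\'enon weight the assertion is quoted from earlier papers \cite[Proposition 3.4]{MP}. In Section \ref{S6} we recover the same description of $\ell$. It yields convergence of the whole family if the positive least energy solution of the half-space problem is unique up to translations. We know of no proof of that uniqueness.
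\end{remark}

Here is the strategy. As in \cite{MP}, we pass from dimension $2m$ to dimension $n=m+1$ by the change of variables of Pacella and Srikanth \cite{PS}, which goes back to \cite{RS}. Let $M$ be the rescaled maximum of the reduced solution, $D$ the rescaled distance from a maximum point to the boundary, and $2^*=2n/(n-2)$. We prove
\begin{equation}\label{key}
M^{p-2}\min\{1,D\}\ge1\qquad\text{and}\qquad e^{D}M^{2^*-p}\le C.
\end{equation}
As $2<p<2^*$, these two inequalities bound both $M$ and $D$ from above and from below. They replace the results of \cite{BW,CPY} on which \cite{MP} relies, and also the energy expansions, blow-up arguments and Liouville theorems of \cite[Sections 4 and 5]{MP}. Moving planes, weighted embeddings and supercritical regularity theorems are not needed either.

The individual tools are known. The test function is that of Smets, Su and Willem \cite{SSW}. The reflection argument is that of Bartsch, Weth and Willem \cite{BWW}; see also \cite{SW,VW}. Applying the mean value inequality on a ball whose radius depends on the maximum is a classical device from $\varepsilon$-regularity theory. Our contribution is the observation that these tools give \eqref{key}, and that \eqref{key} suffices for all three weights.

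Section \ref{S2} contains the reduction and the reflection argument, and Section \ref{S3} proves \eqref{key}. Theorem \ref{T1} follows in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. Section \ref{S6} is a complement and is not used in these proofs.

\section{Two preliminary lemmas}\label{S2}

Let $n\ge3$, $2<p<2^*$, $\beta>0$ and $B=B_n$. All three problems will take the form
\begin{equation}\label{E}
-\Delta w=h(z)|w|^{p-2}w\quad\text{in }B,\qquad w\in X,
\end{equation}
in one of the following cases:
\begin{enumerate}
\item[(A)] $h=|z|^\beta$ and $X=H^1_0(B)$;
\item[(B)] $h=|z|^{-1}\big(\frac{|z|+z_n}{2}\big)^{\beta+1}$ and $X=H^1_0(B)$;
\item[(C)] $h=|z_n|^\beta$ and $X=\{w\in H^1_0(B): w\text{ is even in }z_n\}$.
\end{enumerate}
Each $h$ is locally H\"older continuous on $\R^n$, is positive almost everywhere, and satisfies
\begin{equation}\label{h}
(z_n^+)^{\beta+1}\le h(z)\le|z|^\beta\qquad\text{in }B.
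\end{equation}
Since $p$ is subcritical, weak solutions of \eqref{E} belong to $C^2(\overline B)$. We extend them by zero outside $B$.

By Rellich's theorem the quotient
\[
Q(w)=\frac{\int|\nabla w|^2}{\left(\int h|w|^p\right)^{2/p}}
\]
attains its minimum on $X\setminus\{0\}$. A minimizer $w$ normalized by $\int|\nabla w|^2=\int h|w|^p$ solves \eqref{E}. So does $|w|$, which is therefore positive by the strong maximum principle. We call the positive normalized minimizers \emph{ground states}.

Critical points in a symmetry class are solutions, as one sees by averaging test functions over the symmetry group. Every nontrivial solution of \eqref{E} has energy $(\frac12-\frac1p)Q(w)^{p/(p-2)}$. Consequently:
\begin{itemize}
\item[$(*)$] if some ground state is axially symmetric, then every least energy axially symmetric solution of \eqref{E} is, up to sign, a ground state.
\end{itemize}

\begin{lemma}\label{red}
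Let $n=m+1$, $\alpha>2$ and $\beta=\frac\alpha2-1$. The formula
\begin{equation}\label{change}
u(y_1,y_2)=4^{1/(p-2)}w(z),\qquad z_n+i|z'|=(|y_1|+i|y_2|)^2,
\end{equation}
identifies the least energy doubly symmetric solutions of \eqref{P} with the least energy axially symmetric solutions of \eqref{E}. The weight $g=|x|^\alpha$ gives case {\rm(A)}, and $g=|y_1|^\alpha$ gives case {\rm(B)}.
\end{lemma}

\begin{proof}
Put $s=|y_1|$ and $t=|y_2|$. Then
\[
|z|=|x|^2,\qquad |z'|=2st,\qquad s^2=\tfrac12(|z|+z_n),
\]
so $g(x)=|z|h(z)$ in both cases. The map $s+it\mapsto(s+it)^2$ is conformal from the quarter disc onto the half disc, with Jacobian $4|z|$. The volume densities $(st)^{m-1}$ and $|z'|^{m-1}$ are proportional. Hence, for one constant $\kappa=\kappa(p,m)>0$,
\[
\int_{B_{2m}}|\nabla u|^2=\kappa\int_B|\nabla w|^2,\qquad
\int_{B_{2m}}g|u|^p=\kappa\int_B h|w|^p.
\]
Symmetric Lipschitz functions with compact support in the punctured balls correspond to each other under \eqref{change}. They are dense in the two symmetric subspaces of $H^1_0$, because a point has zero capacity. So \eqref{change} is an isomorphism of these subspaces that multiplies the energy by $\kappa$. It therefore preserves critical points and the order of their energies.
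\end{proof}

Since $w$ is bounded, so is $u$. By linear elliptic regularity $u$ is thus a classical solution, even if $p$ is supercritical in $\R^{2m}$.

The second lemma compares the values of a ground state at two distinct points $a,b\in B$ with $|a|\le|b|$. In case (C) we also require $a_n=b_n$. Let $H=\{z:|z-a|<|z-b|\}$ and let $\sigma$ be the reflection in $\partial H$, so that $\sigma a=b$.

\begin{lemma}\label{refl}
Let $w$ be a ground state and suppose that $h\ge h\circ\sigma$ in $H$. If at some point $z_0\in H\cap B$ either $w(z_0)\ge w(\sigma z_0)$ or $h(z_0)>h(\sigma z_0)$, then $w(a)\ge w(b)$.
\end{lemma}

\begin{proof}
Set $v=\max\{w,w\circ\sigma\}$ in $H$ and $v=\min\{w,w\circ\sigma\}$ outside $H$. Since $0\in\overline H$, we have $|\sigma z|\ge|z|$ in $H$, so the Lipschitz function $v$ vanishes outside $B$. In case (C) it is even in $z_n$. Thus $v\in X$. It arises from $w$ by exchanging the values at certain pairs $z,\sigma z$, so $\int|\nabla v|^2=\int|\nabla w|^2$ and
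\[
\int hv^p-\int hw^p=\int_H(h-h\circ\sigma)\big((w\circ\sigma)^p-w^p\big)^+\ge0.
\]
As $w$ minimizes $Q$, the last integrand vanishes identically and $v$ is also a ground state. Under either hypothesis it follows that $v(z_0)=w(z_0)$. In $H\cap B$ we have $v-w\ge0$ and $-\Delta(v-w)=h(v^{p-1}-w^{p-1})\ge0$. By the strong maximum principle $v=w$ there. In particular $w(a)=v(a)\ge w(b)$.
\end{proof}

\section{Estimates at a maximum point}\label{S3}

In this section constants depend only on $n$ and $p$.

\begin{proposition}\label{est}
There are $\beta_0\ge4$ and $C>1$ such that the following holds for $\beta>\beta_0$ in each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)}. Let $w$ be a ground state, let $\xi$ be any maximum point of $w$, and put
\[
M=\beta^{-2/(p-2)}w(\xi),\qquad D=\beta(1-|\xi|).
\]
Then $1\le M\le C$ and $C^{-1}\le D\le C$. Moreover $\xi\ne0$, and $w$ is not constant on the sphere $\{|z|=|\xi|\}$.
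\end{proposition}

\begin{proof}
Let $\beta\ge4$ and $W(x)=\beta^{-2/(p-2)}w(x/\beta)$. Then
\[
-\Delta W=h(x/\beta)W^{p-1}\qquad\text{for }|x|<\beta,
\]
and $W$ attains its maximum $M$ at $x_0=\beta\xi$, where $|x_0|=\beta-D$.

\smallskip
\emph{Step 1: the energy.} The function $W$ minimizes the rescaled quotient, whose weight is $h(x/\beta)$, and the minimum equals $(\int|\nabla W|^2)^{1-2/p}$. Fix a radial $\varphi\in C_c^\infty(B)\setminus\{0\}$ and test with
\[
\varphi(x-(\beta-1)e_n)+\varphi(x+(\beta-1)e_n),
\]
which is admissible in all three cases. The two terms have disjoint supports. On the support of the first, \eqref{h} gives $h(x/\beta)\ge(1-2/\beta)^{\beta+1}\ge2^{-5}$. Hence
\begin{equation}\label{energy}
\int|\nabla W|^2\le C.
\end{equation}

\emph{Step 2: a barrier.} The function
\[
\psi(z)=\frac{1-|z|^{\beta+2}}{(\beta+2)(\beta+n)}
\]
vanishes on $\partial B$ and satisfies $-\Delta\psi=|z|^\beta\ge h$. By comparison, $w\le w(\xi)^{p-1}\psi$ in $B$. Bernoulli's inequality gives $\psi(\xi)\le\beta^{-2}\min\{1,D\}$. Evaluating at $\xi$, we obtain
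\begin{equation}\label{lower}
M^{p-2}\min\{1,D\}\ge1.
\end{equation}
In particular $M\ge1$.

\smallskip
\emph{Step 3: the mean value inequality.} By \eqref{h}, $h(x/\beta)\le(|x|/\beta)^\beta\le e^{|x|-\beta}$ for $|x|<\beta$. So for every $R>0$,
\[
-\Delta W\le K:=e^{R-D}M^{p-1}\qquad\text{in }\{|x-x_0|<R\}.
\]
This holds in the sense of distributions also across $|x|=\beta$, because the outer normal derivative of $W$ is nonpositive there. Thus $W+\frac{K}{2n}|x-x_0|^2$ is subharmonic in this ball. The mean of $W$ over the ball is at most $C_1R^{-(n-2)/2}$, by the inequalities of H\"older and Sobolev and \eqref{energy}. Therefore
\[
M\le C_1R^{-(n-2)/2}+R^2e^{R-D}M^{p-1}.
\]
Choose $R=(2C_1/M)^{2/(n-2)}$. The first term on the right becomes $M/2$, and $R\le C$ because $M\ge1$. We get $M\le Ce^{-D}M^{p-1-4/(n-2)}$, that is,
\begin{equation}\label{upper}
e^DM^{2^*-p}\le C.
\end{equation}
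Both factors in \eqref{upper} are at least $1$, so $M$ and $D$ are bounded above. Then \eqref{lower} gives $D\ge M^{2-p}\ge C^{-1}$.

\smallskip
\emph{Step 4: the sphere through $\xi$.} For large $\beta$ we have $D<\beta$, so $\xi\ne0$. Suppose that $W=M$ on all of $\{|x|=\beta-D\}$. Along every radius $W$ then drops from $M$ to $0$ over a length $D$, and the Cauchy--Schwarz inequality gives
\[
\int|\nabla W|^2\ge|S^{n-1}|\,(\beta-D)^{n-1}\frac{M^2}{D}.
\]
For large $\beta$ this contradicts \eqref{energy}.
\end{proof}

\section{The radial weight and proof of Theorem \ref{T1}}\label{S4}

\begin{lemma}\label{axis}
In case {\rm(A)} with $\beta>\beta_0$, let $\xi$ be a maximum point of a ground state $w$. Then $w$ depends only on $|z|$ and $z\cdot\xi$, and $\xi$ is its only maximum point on the sphere $\Sigma=\{|z|=|\xi|\}$.
\end{lemma}

\begin{proof}
If $|a|=|b|$ and $a\cdot\xi>b\cdot\xi$, then $\xi\in H$, and Lemma \ref{refl} with $z_0=\xi$ gives $w(a)\ge w(b)$. Since $\xi\ne0$ and $w$ is continuous, on every sphere centered at the origin $w$ is a nondecreasing function of $z\cdot\xi$.

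The maximum points lying on $\Sigma$ thus form a closed spherical cap with center $\xi$. The argument applies to each of these points, so each of them is a center of the cap. By Proposition \ref{est} the cap is not all of $\Sigma$. Hence it has only one center, and it reduces to $\{\xi\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\alpha_0=2\beta_0+2$ and let $w$ correspond to $u_\alpha$ by Lemma \ref{red}. By Lemma \ref{axis}, any ground state becomes axially symmetric after a rotation. So by $(*)$ we may assume that $w$ is a ground state, and then $u_\alpha>0$.

Let $\xi$ be a maximum point of $w$. By axial symmetry $(-\xi',\xi_n)$ is also a maximum point, so $\xi'=0$ by Lemma \ref{axis}. Exchanging $y_1$ and $y_2$ changes the sign of $z_n$. We may therefore write $\xi=r_\alpha^2e_n$ with $0<r_\alpha<1$.

Under \eqref{change} this point corresponds to $\{|y_1|=r_\alpha,\ y_2=0\}$, and
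\begin{equation}\label{back}
\max u_\alpha=(\alpha-2)^{2/(p-2)}M,\qquad
\alpha(1-r_\alpha)=\frac{2\alpha}{(\alpha-2)(1+r_\alpha)}\,D.
\end{equation}
Proposition \ref{est} now gives \eqref{main}. It also shows that $u_\alpha$ is not constant on $\{|x|=r_\alpha\}$, so $u_\alpha$ is not radial.
\end{proof}

\section{Weights vanishing on a subspace and proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Rename the variables so that $g=|y_1|^\alpha$. Lemma \ref{red} then leads to case (B). If $|a|=|b|$ and $a_n>b_n$, then $|\sigma z|=|z|$ and $(\sigma z)_n<z_n$ for $z\in H$, so $h>h\circ\sigma$ in $H$. By Lemma \ref{refl}, every ground state satisfies $w(a)\ge w(b)$. Being continuous, it is axially symmetric and has a maximum point of the form $r_\alpha^2e_n$. For $\alpha>2\beta_0+2$ we conclude as before from $(*)$, Proposition \ref{est} and \eqref{back}.
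\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
This is case (C) with $n=N$ and $\beta=\alpha$. If $a_n=b_n$ and $|a'|<|b'|$, then $h\circ\sigma=h$ and $0\in H$. Thus $|\sigma z|>|z|$ in $H$, and some $z_0\in H\cap B$ has $\sigma z_0\notin B$. By Lemma \ref{refl}, every ground state satisfies $w(a)\ge w(b)$. Being continuous and even in $z_n$, it is axially symmetric and attains its maximum at points $\pm r_\alpha e_n$. By $(*)$, $u_\alpha$ is a ground state up to sign, and Proposition \ref{est} gives \eqref{main} for $\alpha>\beta_0$.
\end{proof}

\section{The half-space problem and the number $\ell$}\label{S6}

We close with the description of $\ell$ announced in Remark \ref{R}. By the inequalities of Hardy, Sobolev and H\"older, $\mathcal D^{1,2}_0(\R^n_+)$ embeds continuously in $L^p(\R^n_+,e^{-x_n}dx)$. Let $Q_\infty$ be the quotient $Q$ on this space, with $e^{-x_n}$ in place of $h$.

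\begin{proposition}
In any of the three theorems, suppose that $\alpha(1-r_\alpha)\to\ell$ along a sequence $\alpha\to\infty$. Then $\ell e_n$ is a maximum point of a positive minimizer $U$ of $Q_\infty$ that solves $-\Delta U=e^{-x_n}U^{p-1}$ in $\R^n_+$.
\end{proposition}

\begin{proof}
Let $w_j$ be the corresponding ground states, with parameters $\beta_j$, $M_j$, $D_j$. We have $D_j\to\ell$, by \eqref{back} in cases (A) and (B) and by definition in case (C). The function
\[
U_j(x)=\beta_j^{-2/(p-2)}w_j(e_n-x/\beta_j)
\]
has its maximum $M_j$ at $D_je_n$. It solves $-\Delta U_j=h(e_n-x/\beta_j)U_j^{p-1}$ in the ball $\{|x-\beta_je_n|<\beta_j\}$. These balls exhaust $\R^n_+$, and by \eqref{h} the weights tend to $e^{-x_n}$ locally uniformly. By \eqref{energy}, Proposition \ref{est} and interior estimates, a subsequence converges weakly in $\mathcal D^{1,2}_0(\R^n_+)$ and in $C^1_{\rm loc}(\R^n_+)$. The limit $U\ge0$ solves the stated equation and $U(\ell e_n)=\max U\ge1$, so $U>0$.

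Let $E_j=\int|\nabla U_j|^2$, where in case (C) we integrate only over the half $\{x_n<\beta_j\}$. Test the minimality of $U_j$ with $\varphi\in C_c^\infty(\R^n_+)\setminus\{0\}$, adding in case (C) its mirror image in $\{x_n=\beta_j\}$. This gives $E_j^{1-2/p}\le Q_\infty(\varphi)+o(1)$. Hence
\[
Q_\infty(U)=\Big(\int|\nabla U|^2\Big)^{1-2/p}\le\liminf_{j\to\infty}E_j^{1-2/p}\le Q_\infty(\varphi),
\]
and $U$ is a minimizer by density.
\end{proof}

Thus the whole family $\alpha(1-r_\alpha)$ converges whenever the maximum points of these minimizers all lie at one height. This is the precise sense in which uniqueness is meant in Remark \ref{R}: it covers both the solution and its maximum point.

\end{document}
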